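\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eav}{\epsilon_{\mathrm{av}}}
\newcommand{\ee}{\epsilon_{\mathrm{e}}}
\newcommand{\dchi}{\Delta\chi}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{Optimal relations between measures of disturbance\\ in quantum measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buscemi and Horodecki [Open Syst.\ Inf.\ Dyn.\ {\bf 16}, 29 (2009)] proved that, on an irreducible ensemble of pure states, a measurement with average output infidelity $\epsilon$ destroys at most $O(\epsilon^{1/4}\ln(1/\epsilon))$ of the coherent information. We find the optimal order for every ensemble, pure or mixed. It is $\epsilon\ln(1/\epsilon)$, $\sqrt\epsilon\ln(1/\epsilon)$ or $1$, according to an algebraic criterion. The main tool is a tight, dimension-free inequality that bounds entanglement infidelity linearly by the loss of Holevo information. We also prove that the Christandl-Winter inequality extends, with a different constant, exactly to the ensembles of the first class.
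\end{abstract}

\section{Introduction}

A quantum measurement cannot learn about a system and leave it untouched. To turn this principle into an inequality one needs a number that measures disturbance, and several such numbers are in use. A tradeoff proved for one of them carries over to another only if the two can be compared, and it remains useful only if little is lost in the comparison. Our concern is to find the best comparisons.

The situation is the following. A source emits a signal $\rho_x$ with probability $p_x$, an instrument acts on it, and the receiver tries to repair the damage knowing the outcome but not $x$. One may look at the signals alone. Disturbance is then the average output infidelity $\eav$ or, in entropic terms, the loss $\dchi$ of entropy defect (Holevo information). One may instead look at entanglement with a reference system. Disturbance is then the entanglement infidelity $\ee$ or the loss $\delta$ of coherent information. The last quantity is the one that bounds the information gain of the instrument~\cite{BHH}. The two points of view can disagree completely, since orthogonal signals can be read without changing them.

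Building on Ref.~\cite{BHJW}, Buscemi and Horodecki~\cite{BH} showed that they agree for pure signals that cannot be split into orthogonal groups. Their bounds are $\delta=O(\eav^{1/4}\ln(1/\eav))$ and $\ee=O(\sqrt\delta)$. They also recalled that the far stronger relation $\dchi\le\delta\le2\dchi$ holds for ensembles built from two mutually unbiased bases~\cite{CW}, and asked how much of it survives without such symmetry.

Later work improved several links in this chain. Buscemi, Das and Wilde~\cite{BDW} showed that a small $\dchi$ allows the signals to be recovered; their result gives $\eav\le1-e^{-\dchi}$. For pure signals, the relation between the two fidelities has been studied in gate certification. Mayer and Knill~\cite{MK} obtained a square-root bound for irreducible sets of states and a linear bound for symmetric ones. Linear bounds for two unbiased bases, or in terms of a spectral gap, appear in Refs.~\cite{Hof,ZZ}, and Ref.~\cite{LL} studies the small-error coefficient for finite sets of probes with a positive gap. For mixed signals, the case of zero error is settled by Koashi and Imoto~\cite{KI}. Quantitative versions of their theorem have been developed for converse bounds in compression, for long blocks~\cite{Kur}, for group orbits~\cite{HMWY} and for a particular pair of states~\cite{SZ}. Finally, complete strong data processing inequalities~\cite{GR,GJLL} compare mutual informations linearly, under a detailed-balance symmetry that a general ensemble lacks.

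The question we answer is: for an arbitrary ensemble, how large can $\ee$ and $\delta$ be when $\eav$ or $\dchi$ is small? The answer depends on two spectral gaps. The first, $\kappa$, is positive exactly for irreducible ensembles, and we prove (Theorem~\ref{t1}) that
\[
\kappa\,\ee\le 1-e^{-\dchi}.
\]
For general irreducible ensembles of pure states, Refs.~\cite{BDW,MK} together give only $\ee=O(\sqrt{\dchi})$. The second gap, $\gamma$, is positive for a smaller class of ensembles, which we call rigid. The two gaps determine the optimal order in the theorem of Buscemi and Horodecki for every ensemble (Theorem~\ref{t2}). Moreover, $\delta$ is bounded by a multiple of $\dchi$ if and only if the ensemble is rigid, and we find the best multiple up to a logarithmic factor (Theorem~\ref{t3}).

Generality has a price. For the ensembles of Ref.~\cite{CW} we do not recover the constant $2$, and for irreducible ensembles that are not rigid we find the optimal orders but not the optimal constants.

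\section{Notation and basic concepts}

Hilbert spaces are finite dimensional and logarithms are natural. We write $S$ for the von Neumann entropy, $h$ for the binary entropy, $D$ for the relative entropy, $F(\mu,\nu):=\|\sqrt\mu\sqrt\nu\|_1^2$ for the fidelity and $\langle X,Y\rangle:=\Tr[X^\dagger Y]$.

The source is a finite ensemble $\s=\{p_x,\rho_x\}$ with all $p_x>0$ and average state $\rho$. The projector onto the support of $\rho_x$ is $\Pi_x$. We take the input space $Q$ to be the support of $\rho$, so that $\rho$ is invertible, and we assume $d:=\dim Q\ge2$. A purification of $\rho$ is denoted by $\Psi$.

An instrument $\{\mathcal E_m\}$ is identified with the channel $\M(\cdot)=\sum_m\mathcal E_m(\cdot)\otimes|m\rangle\langle m|$, whose output system we call $B$. A correction that depends on the outcome is then a channel $\R$ from $B$ to $Q$. Conversely, every channel is an instrument with one outcome. We put $\tau_x:=\M(\rho_x)$ and $\tau:=\M(\rho)$.

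For an operator $K$ on $Q$, let
\[
\Var(K):=\Tr[\rho K^\dagger K]-|\Tr[\rho K]|^2 .
\]
A channel $\Lambda$ on $Q$ with Kraus operators $L_k$ has entanglement fidelity~\cite{Sch}
\begin{equation}\label{Fe}
F_e(\Lambda):=F\big((\id\otimes\Lambda)(\Psi),\Psi\big)=\sum_k|\Tr[\rho L_k]|^2=1-\sum_k\Var(L_k).
\end{equation}

\section{Disturbances and spectral gaps}

\subsection{Disturbances: two infidelities, entropy defect loss, and quantum disturbance}

We use the four quantities of Ref.~\cite{BH}:
\begin{align*}
\eav&:=1-\max_\R\sum_xp_xF(\R(\tau_x),\rho_x), &
\ee&:=1-\max_\R F_e(\R\circ\M),\\
\dchi&:=S(\rho)-S(\tau)-\sum_xp_x[S(\rho_x)-S(\tau_x)], &
\delta&:=S(\rho)-S(\tau)+S\big((\id\otimes\M)(\Psi)\big).
\end{align*}
It is standard that $\eav\le\ee$~\cite{Sch}. Let $\Lambda=\R\circ\M$ attain $\ee$. Data processing for coherent information~\cite{SN} and the quantum Fano inequality~\cite{Sch} give
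\begin{equation}\label{fano0}
\delta\le S(\rho)-S(\Lambda(\rho))+S_{\rm ex},\qquad
S_{\rm ex}:=S\big((\id\otimes\Lambda)(\Psi)\big)\le\ee\ln\frac{ed^2}{\ee}.
\end{equation}
By the Araki-Lieb inequality $S(\rho)-S(\Lambda(\rho))\le S_{\rm ex}$, and so
\begin{equation}\label{fano}
\delta\le2\ee\ln\frac{ed^2}{\ee}.
\end{equation}
The quantum information gain of $\M$ is at most $\delta$~\cite{BHH}. Every upper bound on $\delta$ below is therefore an information-disturbance tradeoff.

\subsection{Gaps: irreducible ensembles and rigid ensembles}

We call $\s$ \emph{irreducible} if only multiples of the identity commute with all the $\rho_x$. For pure signals this is the notion used in Refs.~\cite{BHJW,BH}. We call $\s$ \emph{rigid} if only multiples of the identity map the support of every $\rho_x$ into itself. Rigid ensembles are irreducible. The two properties are measured by
\begin{align}
\kappa(\s)&:=1-\max_{K\ne0,\ \Tr[\rho K]=0}\ 
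\frac{\sum_xp_x\Tr[K^\dagger\rho_x^{1/2}K\rho_x^{1/2}]}{\Tr[K^\dagger\rho^{1/2}K\rho^{1/2}]},\label{kappa}\\
\gamma(\s)&:=\min_{K\notin\mathbb C\one}\ 
\frac{\sum_xp_x\|(\one-\Pi_x)K\rho_x^{1/2}\|_2^2}{\Var(K)}.\label{gamma}
\end{align}
Each is computed by diagonalizing a $d^2\times d^2$ matrix. Quantities of this kind are familiar as maximal correlations and $\chi^2$ contraction coefficients~\cite{Beigi,CL,GT}. In Appendix~\ref{aA} we prove the following.

\begin{lemma}\label{l1}
Both gaps lie in $[0,1]$, and:
\begin{enumerate}
\item[(i)] $\kappa>0$ if and only if $\s$ is irreducible, and $\gamma>0$ if and only if $\s$ is rigid;
\item[(ii)] each gap of a product $\s\otimes\s'$ is the minimum of the gaps of the factors;
\item[(iii)] an ensemble of pure states is rigid if and only if it cannot be split into two nonempty groups whose spans meet only in $0$.\qquad$\square$
\end{enumerate}
\end{lemma}

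For example, two mutually unbiased bases form a rigid ensemble, and so do $d+1$ pure states in general position. Linearly independent pure states are never rigid, however much they overlap. The same is true of invertible signals.

\section{Optimal relations between disturbances for arbitrary ensembles}

\begin{theo}\label{t1}
For every ensemble $\s$ and every instrument $\M$,
\begin{align}
\kappa\,\ee&\le1-e^{-\dchi},\label{m1}\\
\dchi&\le2\pi\ln(ed)\sqrt{\eav},\label{m2}\\
\gamma\,\ee&\le\eav\le\ee.\label{m3}
\end{align}
Inequality~\eqref{m1} is achieved by the Petz correction, which depends only on $\rho$ and $\M$.\qquad$\square$
\end{theo}

Thus the four disturbances vanish together on every irreducible ensemble, whether or not the signals are pure. Inequalities~\eqref{m1} and~\eqref{m3} contain no dimension, no path length and no minimal probability. By Lemma~\ref{l1}(ii), they hold with the same constants for a joint instrument on any number of emissions of the source.

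Inequality~\eqref{m1} is tight in every dimension. For a 2-design of pure states and traceless $K$ one has $\sum_xp_x|\langle\psi_x|K|\psi_x\rangle|^2=\|K\|_2^2/(d(d+1))$, so $\kappa=d/(d+1)$. The instrument that discards the system has $\ee=1-d^{-2}$ and $\dchi=\ln d$, and both sides of~\eqref{m1} equal $1-1/d$.

Inequality~\eqref{m3} is elementary. For pure signals it is a bound of the type found in Refs.~\cite{MK,ZZ,LL}, and we claim no novelty there. Together with Ref.~\cite{BDW} it gives~\eqref{m1} with $\gamma$ in place of $\kappa$. That weaker inequality says nothing for the many irreducible ensembles with $\gamma=0$.

\medskip\noindent{\bf Proof of Theorem~\ref{t1}.} Inequality~\eqref{m1} is Proposition~\ref{p1} of Appendix~\ref{aB}, and~\eqref{m2} is Lemma~\ref{lip} of Appendix~\ref{aC}. For~\eqref{m3}, let $\Lambda=\R\circ\M$ attain $\eav$ and have Kraus operators $L_k$. Monotonicity of the fidelity gives $F(\Lambda(\rho_x),\rho_x)\le\Tr[\Pi_x\Lambda(\rho_x)]$. By~\eqref{gamma} and~\eqref{Fe},
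\[
\eav\ge\sum_{k,x}p_x\|(\one-\Pi_x)L_k\rho_x^{1/2}\|_2^2\ge\gamma\sum_k\Var(L_k)\ge\gamma\,\ee.\qquad\blacksquare
\]

We can now identify the best function that may appear in the theorem of Ref.~\cite{BH}, namely
\[
\mathrm f_\s(\epsilon):=\sup\{\delta:\ \M\text{ is an instrument with }\eav\le\epsilon\}.
\]

\begin{theo}\label{t2}
For every fixed ensemble $\s$, as $\epsilon\to0$,
\[
\mathrm f_\s(\epsilon)=
\begin{cases}
\gamma^{-1}\epsilon\ln(1/\epsilon)+O(\epsilon)&\text{if $\s$ is rigid,}\\
\Theta\big(\sqrt\epsilon\,\ln(1/\epsilon)\big)&\text{if $\s$ is irreducible and not rigid,}\\
\Theta(1)&\text{if $\s$ is not irreducible.}
\end{cases}
\]
The constant $\gamma$ in~\eqref{m3} is optimal for every $\s$. In the second case there are instruments $\M_t$ for which $\ee$, $\dchi$ and $\sqrt{\eav}$ are all $\Theta(t)$ as $t\to0$, so the exponents in~\eqref{m1} and~\eqref{m2} are optimal.\qquad$\square$
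\end{theo}

The exponent $1/4$ of Ref.~\cite{BH} is therefore never the true one. It can also be raised to $1/2$ while keeping the explicit parameters of that paper (Lemma~\ref{path}).

\medskip\noindent{\bf Proof of Theorem~\ref{t2}.} Lemma~\ref{weak} of Appendix~\ref{aD} constructs, for every $\s$, instruments $\M_t$ with
\begin{equation}\label{family}
\begin{aligned}
\ee&=t+O(t^2), &\qquad \delta&=t\ln(1/t)+O(t),\\
\eav&=\gamma t+O(t^2), & \dchi&=\gamma t\ln(1/t)+O(t).
\end{aligned}
\end{equation}
In particular $\eav/\ee\to\gamma$, which proves that $\gamma$ is optimal in~\eqref{m3}.

Let $\s$ be rigid. Taking $t=\epsilon/\gamma-O(\epsilon^2)$ gives the lower bound on $\mathrm f_\s$. For the upper bound, $\eav\le\epsilon$ implies $\ee\le\epsilon/\gamma$. By~\eqref{fano0} it then suffices to show $S(\rho)-S(\Lambda(\rho))=O(\ee)$ for the channel $\Lambda$ that attains $\ee$. Using the unitary freedom in its Kraus operators, we arrange that $\Tr[\rho L_k]=0$ for $k\ge1$. Then $\sum_{k\ge1}\Tr[\rho L_k^\dagger L_k]\le\ee$ by~\eqref{Fe}. Since $\rho$ is invertible, $L_0^\dagger L_0=\one+O(\ee)$. Polar decomposition of $L_0$ now gives $\Lambda(\rho)=U\rho U^\dagger+O(\ee)$ with $U$ unitary. The entropy is Lipschitz near an invertible state, and the claim follows.

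Let $\s$ be irreducible and not rigid, so that $\gamma=0<\kappa$. The upper bound on $\mathrm f_\s$ follows from~\eqref{m1}, \eqref{m2} and~\eqref{fano}. The instruments $\M_t$ have $\eav=O(t^2)$ and $\dchi=O(t)$. Taking $t$ proportional to $\sqrt\epsilon$ gives the lower bound on $\mathrm f_\s$. Inequalities~\eqref{m1} and~\eqref{m2} show that $\dchi$ and $\sqrt{\eav}$ are also $\Omega(t)$.

If $\s$ is not irreducible, a projector $P\ne0,\one$ commutes with all signals. The projective measurement $\{P,\one-P\}$ has $\eav=\dchi=0$ and $\delta=h(\Tr[\rho P])>0$, while $\delta\le2\ln d$ for every instrument.\qquad$\blacksquare$

\section{Entropy-based disturbances without symmetry}

We turn to the comparison of the two entropic quantities. One always has $\dchi\le\delta$ (Lemma~\ref{ident}). Define
\[
c(\s):=\inf_{\M:\ \delta>0}\frac{\dchi}{\delta}.
\]
The Christandl-Winter inequality says that $c\ge1/2$ for their ensembles.

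\begin{theo}\label{t3}
For every ensemble $\s$,
\begin{equation}\label{m4}
\frac{\gamma(\s)}{5\ln\Tr[\rho^{-1}]}\le c(\s)\le\gamma(\s).
\end{equation}
Moreover, $c(\s\otimes\s')=\min\{c(\s),c(\s')\}$.\qquad$\square$
\end{theo}

A linear bound on $\delta$ in terms of $\dchi$ thus exists exactly for rigid ensembles, and its constant does not deteriorate with the number of emissions. Already for two non-orthogonal pure states there is no such bound. For irreducible ensembles that are not rigid, \eqref{m1} and~\eqref{fano} give $\delta=O(\dchi\ln(1/\dchi))$, and the instruments $\M_t$ show that this order is optimal.

The logarithm in~\eqref{m4} is needed even for a qubit. Let the source emit $|0\rangle$ with probability $1-q$, and otherwise a uniformly random eigenstate of one of the three Pauli matrices. The numerator and the denominator of~\eqref{gamma} are
\begin{gather*}
(1-q)|K_{10}|^2+\tfrac q3\big(|K_{10}|^2+|K_{01}|^2+\tfrac12|K_{00}-K_{11}|^2\big),\\
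(1-\tfrac q2)|K_{10}|^2+\tfrac q2|K_{01}|^2+\tfrac q2(1-\tfrac q2)|K_{00}-K_{11}|^2,
\end{gather*}
so $\gamma\ge1/3$. The measurement in the basis $\{|0\rangle,|1\rangle\}$ has $\delta=h(q/2)$ and $\dchi=\frac23q\ln2$. Hence $c=O(1/\ln\Tr[\rho^{-1}])$ as $q\to0$.

\medskip\noindent{\bf Proof of Theorem~\ref{t3}.} The upper bound follows from~\eqref{family}. Lemma~\ref{ident} of Appendix~\ref{aE} associates with $\s$ a channel $\N$ from $Q$ to a system $\hat Q$ such that
\[
1-c(\s)=\sup\frac{I(\hat Q:E)}{I(Q:E)},
\]
where the supremum is over correlated states of $QE$ with marginal $\rho$ on $Q$. The lower bound is then Proposition~\ref{p2}.

The channel of a product ensemble is the product of the channels, and suprema of this form tensorize~\cite{HGNW}. We recall the argument. Let $\eta$ be the larger of the two suprema. As $Q_1$ and $Q_2$ are uncorrelated, the chain rule and data processing give
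\begin{align*}
I(\hat Q_1\hat Q_2:E)&=I(\hat Q_1:E)+I(\hat Q_2:E\hat Q_1)\\
&\le\eta\,[I(Q_1:E)+I(Q_2:EQ_1)]=\eta\,I(Q_1Q_2:E).
\end{align*}
Correlating $E$ with only one factor shows that $\eta$ cannot be lowered.\qquad$\blacksquare$

\section{Conclusion and discussion}

Irreducibility decides whether the four measures of disturbance vanish together, and rigidity decides how fast. On rigid ensembles the two infidelities are comparable up to constants, and so are the two entropic quantities. On the other irreducible ensembles, entanglement infidelity is still bounded linearly by entropy defect loss, but a square root is unavoidable in terms of average infidelity. None of this requires pure signals or any symmetry. We have not determined the leading constant in the second case of Theorem~\ref{t2}, nor whether the factor $\ln(ed)$ in~\eqref{m2} is optimal. It would also be useful to know for which ensembles the logarithm in~\eqref{m4} can be dropped.

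\appendix

\section{The two gaps detect irreducibility and rigidity}\label{aA}

Define, on operators on $Q$,
\[
T(Y):=\sum_xA_xYA_x,\qquad A_x:=\sqrt{p_x}\,\rho^{-1/4}\rho_x^{1/2}\rho^{-1/4}.
\]
The map $T$ is positive semidefinite for $\langle\cdot,\cdot\rangle$ and fixes the unit vector $\rho^{1/2}$. For $Y=\rho^{1/4}K\rho^{1/4}$, the ratio in~\eqref{kappa} is $\langle Y,T(Y)\rangle/\|Y\|_2^2$, and $\Tr[\rho K]=\langle\rho^{1/2},Y\rangle$. Hence $1-\kappa$ is the norm of $T$ on the orthogonal complement of $\rho^{1/2}$, and
\begin{equation}\label{gap}
\langle Y,T(Y)\rangle\le(1-\kappa)\|Y\|_2^2+\kappa\,|\Tr[\rho^{1/2}Y]|^2\qquad\text{for all }Y.
\end{equation}
With $Y=K\rho^{1/2}$ one sees in the same way that $1-\gamma$ is the norm, on the same complement, of
\[
T_0(Y):=\sum_xp_x\Pi_xY\rho^{-1/2}\rho_x\rho^{-1/2}.
\]
This map is also positive semidefinite and fixes $\rho^{1/2}$.

\medskip\noindent{\bf Proof of Lemma~\ref{l1}.} The above shows that both gaps are at most $1$. From~\eqref{gamma}, $\gamma\ge0$, with equality exactly when $\s$ is not rigid.

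For $\kappa$ we follow the variational proof~\cite{PW} of the concavity theorem of Ref.~\cite{Lieb}. For $\mu\ge0$ and $s>0$ put
\[
\Phi_s(\mu,Z):=\|\mu^{1/2}Z\|_2^2+s\|(K-Z)\mu^{1/2}\|_2^2 .
\]
Minimizing entry by entry in an eigenbasis of $\mu$ gives
\[
\Tr[K^\dagger\mu^{1/2}K\mu^{1/2}]=\frac1\pi\int_0^\infty s^{-3/2}\min_Z\Phi_s(\mu,Z)\,ds,
\]
and the minimizers are the solutions of $\mu Z=s(K-Z)\mu$. Since $\Phi_s$ is linear in $\mu$, we get $\kappa\ge0$.

Suppose that $\kappa=0$, and let $K$ attain the maximum in~\eqref{kappa}. Write $K=\sum_\theta K_\theta$, with distinct $\theta>0$ and $\rho K_\theta=\theta K_\theta\rho$. The minimizer for $\rho$ is $Z_s=\sum_\theta\frac s{s+\theta}K_\theta$. For almost every $s$ it must also be a minimizer for every $\rho_x$, that is,
\[
\sum_\theta\frac s{s+\theta}\,(\rho_xK_\theta-\theta K_\theta\rho_x)=0 .
\]
The coefficients are linearly independent rational functions of $s$, so $\rho_xK_\theta=\theta K_\theta\rho_x$. It follows that $K_\theta^\dagger K_\theta$ commutes with all signals. If $\s$ were irreducible, every nonzero $K_\theta$ would be proportional to a unitary $U$, and $\rho=\theta U\rho U^\dagger$ would force $\theta=1$. Then $K$ would commute with all signals and be a scalar, contradicting $K\ne0$ and $\Tr[\rho K]=0$. Conversely, if a projector $P\ne0,\one$ commutes with all signals, then $K=P-\Tr[\rho P]\one$ shows that $\kappa=0$. This proves (i).

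For a product ensemble, $T$ and $T_0$ are tensor products of positive semidefinite contractions that fix $\rho^{1/2}$ and $\rho'^{1/2}$. This gives (ii).

For (iii), an operator that has every signal as an eigenvector and is not a scalar has at least two eigenvalues. We separate the signals with one eigenvalue from the rest. Conversely, given a splitting, the projection onto one span along the other is such an operator.\qquad$\blacksquare$

\section{Entropy defect loss bounds entanglement infidelity linearly}\label{aB}

Let $M_k$ be Kraus operators of $\M$, and restrict $B$ to the support of $\tau$. The Petz correction~\cite{Petz,BK} has Kraus operators $\rho^{1/2}M_k^\dagger\tau^{-1/2}$. Put
\[
Y_k:=M_k\rho^{1/2},\qquad Z_{kl}:=Y_k^\dagger\tau^{-1/2}Y_l .
\]
Then $\sum_kY_kY_k^\dagger=\tau$ and $\sum_kY_k^\dagger Y_k=\rho$. By~\eqref{Fe}, the entanglement fidelity after the Petz correction is
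\[
F_P=\sum_{k,l}|\Tr[\rho^{1/2}Z_{kl}]|^2 .
\]
On operators from $Q$ to $B$ define
\[
\tilde T(Y):=\sum_x\tilde A_xYA_x,\qquad\tilde A_x:=\sqrt{p_x}\,\tau^{-1/4}\tau_x^{1/2}\tau^{-1/4}.
\]
Finally, let $Y_k^t:=\tau^{it/4}Y_k\rho^{-it/4}$ for real $t$, and let $\beta(t):=\frac\pi2(\cosh\pi t+1)^{-1}$, which is a probability density.

\begin{lemma}\label{l2}
If all the $\rho_x$ are invertible, then
\[
e^{-\dchi/2}\le m:=\int_{-\infty}^\infty\beta(t)\sum_k\langle Y_k^t,\tilde T(Y_k^t)\rangle\,dt.\qquad\square
\]
\end{lemma}
{\bf Proof.} We use relative modular operators, as in Petz's proof of data processing~\cite{PetzQ}. All the $\tau_x$ are invertible on $B$. On operators from $Q$ to $B$ define
\[
\Gamma(Y):=\tau^{1/2}Y\rho^{-1/2},\quad
\Gamma_x(Y):=\tau_x^{1/2}Y\rho_x^{-1/2},\quad
W_x(Y):=\sqrt{p_x}\,Y\rho^{-1/2}\rho_x^{1/2}.
\]
The maps $\Gamma$ and $\Gamma_x$ are positive definite, and $\sum_xW_x^*W_x$ is the identity. We have $2\sum_k\langle Y_k,\ln\Gamma\,(Y_k)\rangle=S(\rho)-S(\tau)$. The same identity holds for each signal, and $W_x(Y_k)=\sqrt{p_x}M_k\rho_x^{1/2}$. Therefore
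\begin{equation}\label{jensen}
\frac{\dchi}2=\sum_k\Big\langle Y_k,\Big(\ln\Gamma-\sum_xW_x^*(\ln\Gamma_x)W_x\Big)Y_k\Big\rangle
\ge\sum_k\langle Y_k,(\ln\Gamma-\ln H)Y_k\rangle,
\end{equation}
where $H:=\sum_xW_x^*\Gamma_xW_x$ and we used the operator Jensen inequality~\cite{HP}. Explicitly, $H(Y)=\sum_xp_x\tau_x^{1/2}Y\rho^{-1/2}\rho_x^{1/2}\rho^{-1/2}$, so $\Gamma^{-1/2}H\Gamma^{-1/2}=\tilde T$. In particular $m>0$.

The logarithm is operator concave, so it lies below its tangent at $\Gamma$:
\[
\ln\frac Hm\le\ln\Gamma-1+\frac1m\int_0^\infty(\Gamma+s)^{-1}H(\Gamma+s)^{-1}ds .
\]
The last integral equals $\int\beta(t)\,\Gamma^{-it/2}\tilde T\,\Gamma^{it/2}dt$~\cite{SBT}. This is checked in an eigenbasis of $\Gamma$ from
\[
\frac{\ln a-\ln b}{a-b}=\frac1{\sqrt{ab}}\int\beta(t)\,(b/a)^{it/2}dt .
\]
Since $\Gamma^{it/2}(Y_k)=Y_k^t$ and $\sum_k\|Y_k\|_2^2=1$, the right side of~\eqref{jensen} is at least $-\ln m+1-m/m=-\ln m$.\qquad$\blacksquare$

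\begin{lemma}\label{l3}
For every real $t$,
\[
\Big(\sum_k\langle Y_k^t,\tilde T(Y_k^t)\rangle\Big)^2\le1-\kappa(1-F_P).\qquad\square
\]
\end{lemma}
{\bf Proof.} We apply the Cauchy-Schwarz inequality in the manner of Ref.~\cite{BK}. Let $C_x:=\sum_kY_k^tA_x(Y_k^t)^\dagger$. Then
\[
\sum_k\langle Y_k^t,\tilde T(Y_k^t)\rangle=\sum_x\Tr[\tilde A_xC_x]
=\sum_x\big\langle\sqrt{p_x}\,\tau_x^{1/2},\ \tau^{-1/4}C_x\tau^{-1/4}\big\rangle .
\]
As $\sum_xp_x\|\tau_x^{1/2}\|_2^2=1$, the square of this sum is at most
\[
\sum_x\Tr[C_x\tau^{-1/2}C_x\tau^{-1/2}]=\sum_{k,l}\langle Z^t_{kl},T(Z^t_{kl})\rangle,
\]
where $Z_{kl}^t:=(Y_k^t)^\dagger\tau^{-1/2}Y_l^t=\rho^{it/4}Z_{kl}\rho^{-it/4}$. Now
\[
\sum_{k,l}\|Z_{kl}^t\|_2^2=\Tr[\tau^{-1/2}\tau\,\tau^{-1/2}\tau]=1,\qquad
\sum_{k,l}|\Tr[\rho^{1/2}Z_{kl}^t]|^2=F_P,
\]
and~\eqref{gap} concludes the proof.\qquad$\blacksquare$

\begin{prop}\label{p1}
For every ensemble and every instrument, $\kappa\,\ee\le\kappa(1-F_P)\le1-e^{-\dchi}$.\qquad$\square$
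\end{prop}
{\bf Proof.} The first inequality holds by the definition of $\ee$. For invertible signals the second follows from Lemmas~\ref{l2} and~\ref{l3}. In general, replace $\rho_x$ by $(1-u)\rho_x+u\rho$ and let $u\to0$. This leaves $\rho$ and $F_P$ unchanged, while $\dchi$ and $T$, and hence $\kappa$, are continuous in $u$.\qquad$\blacksquare$

\section{Average output infidelity gives square-root bounds}\label{aC}

\begin{lemma}\label{lip}
We have $\dchi\le2\pi\ln(ed)\sqrt{\eav}$.\qquad$\square$
\end{lemma}
{\bf Proof.} The entropy is Lipschitz in the Bures distance $b:=(2-2\sqrt F)^{1/2}$~\cite{Sek}. We derive the form that we need. Given states $\mu,\nu$ on $Q$, let $u,v\in\mathbb R^d$ list the square roots of their eigenvalues in decreasing order. Von Neumann's trace inequality gives $u\cdot v\ge\sqrt{F(\mu,\nu)}$. The great-circle arc $w$ from $u$ to $v$ thus has length at most $\arccos\sqrt F\le\pi b/(2\sqrt2)$.

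Traverse it at unit speed. Since $w\cdot\dot w=0$, the derivative of $-\sum_iw_i^2\ln w_i^2$ is $2\sum_i\dot w_iw_i\ln(e/w_i^2)$. Its modulus is at most
\[
2\Big(\sum_iw_i^2\ln^2(e/w_i^2)\Big)^{1/2}\le2\ln(ed),
\]
because $\ln^2$ is concave on $[e,\infty)$. Hence $|S(\mu)-S(\nu)|\le\frac\pi{\sqrt2}\ln(ed)\,b(\mu,\nu)$.

Let $\R$ attain $\eav$, and put $\rho_x'=\R(\tau_x)$ and $\rho'=\R(\tau)$. The function $b^2$ is jointly convex and $b^2\le2(1-F)$. So $b(\rho,\rho')$ and $\sum_xp_xb(\rho_x,\rho_x')$ are both at most $\sqrt{2\eav}$. By data processing,
\[
\dchi\le|S(\rho)-S(\rho')|+\sum_xp_x|S(\rho_x)-S(\rho_x')|\le2\pi\ln(ed)\sqrt{\eav}.\qquad\blacksquare
\]

The next lemma serves only for a direct comparison with Ref.~\cite{BH}. For pure signals $\psi_x$, take a sequence of $N$ signals that visits all of them. Let $N\zeta>0$ be $\min_xp_x$ times the least overlap $|\langle\psi_x|\psi_y\rangle|$ of consecutive signals, and put $\epsilon':=\sqrt{\eav}/\zeta$. For the best sequence, the bound of Ref.~\cite{BH} is $\delta\le6N\sqrt{\epsilon'}\log_2(d/\epsilon')$, in bits. The path argument of Refs.~\cite{BHJW,MK} allows $\sqrt{\epsilon'}$ to be replaced by $\epsilon'$.

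\begin{lemma}\label{path}
We have $\ee\le3N\epsilon'$. If $3N\epsilon'\le1$, then $\delta\le6N\epsilon'\ln\big(ed^2/(3N\epsilon')\big)$.\qquad$\square$
\end{lemma}
{\bf Proof.} Let $U$ be a Stinespring isometry of the channel $\Lambda$ that attains $\eav$. Write $U\psi_x=\psi_x\otimes e_x+\xi_x$ with $(\langle\psi_x|\otimes\one)\xi_x=0$, so that $\sum_xp_x\|\xi_x\|^2=\eav$. Since $U$ preserves inner products,
\[
|\langle\psi_x|\psi_y\rangle|\,|1-\langle e_x|e_y\rangle|\le\|\xi_x\|+\|\xi_y\|\le\frac{2\sqrt{\eav}}{\min_zp_z}.
\]
Thus $\|e_x-e_y\|^2\le4\epsilon'/N$ for consecutive signals, and $\|e_x-e_y\|^2\le4N\epsilon'$ for all pairs. By~\eqref{Fe},
\[
F_e(\Lambda)=\Big\|\sum_xp_xe_x\Big\|^2=1-\eav-\frac12\sum_{x,y}p_xp_y\|e_x-e_y\|^2\ge1-3N\epsilon'.
\]
The bound on $\delta$ follows from~\eqref{fano}.\qquad$\blacksquare$

\section{Weak noise attains the optimal orders}\label{aD}

Let $K$ attain the minimum in~\eqref{gamma}, normalized by $\Tr[\rho K]=0$ and $\Tr[\rho K^\dagger K]=1$. For small $t>0$, let $\M_t$ be the channel on $Q$ with Kraus operators $M_0=(\one-tK^\dagger K)^{1/2}$ and $M_1=\sqrt t\,K$.

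\begin{lemma}\label{weak}
The channels $\M_t$ satisfy~\eqref{family} as $t\to0$.\qquad$\square$
\end{lemma}
{\bf Proof.} Let $\mu$ be a state with support projector $\Pi$, possibly involving a reference system. Its image is $\mu_t=\mu+t\dot\mu+O(t^2)$, with $\dot\mu=K\mu K^\dagger-\frac12\{K^\dagger K,\mu\}$. Put
\[
w:=\Tr[(\one-\Pi)\dot\mu]=\|(\one-\Pi)K\mu^{1/2}\|_2^2 .
\]
By first-order perturbation theory, the positive eigenvalues of $\mu$ move by $O(t)$. The zero eigenvalues become $t\nu_i+O(t^2)$, where the $\nu_i\ge0$ are the eigenvalues of $\dot\mu$ compressed to the kernel of $\mu$. On the support of $\mu$ we may expand
\[
\Tr(\mu^{1/2}\mu_t\mu^{1/2})^{1/2}=1+\tfrac t2\Tr[\Pi\dot\mu]+O(t^2).
\]
Consequently
\[
S(\mu_t)-S(\mu)=wt\ln(1/t)+O(t),\qquad1-F(\mu_t,\mu)=wt+O(t^2).
\]
We have $w=0$ for $\rho$ and $w=1$ for $\Psi$, and the average of $w$ over the signals is $\gamma$. This gives the formulas for $\delta$ and $\dchi$. Applying no correction gives $\ee\le t+O(t^2)$ and $\eav\le\gamma t+O(t^2)$.

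It remains to show that a correction does not help to first order. Let $R_j$ be Kraus operators of the correction that attains $\ee$. Write $R_jM_0=c_j\one+D_j$ with $\Tr[\rho D_j]=0$. By~\eqref{Fe}, $\sum_j|c_j|^2\le1$ and $\sum_j\|D_j\rho^{1/2}\|_2^2\le\ee=O(t)$. Now
\[
\Tr[\rho R_jK]=c_j\Tr[\rho M_0^{-1}K]+\Tr[\rho D_jM_0^{-1}K],
\]
and $\Tr[\rho M_0^{-1}K]=O(t)$. Hence $\sum_j|\Tr[\rho R_jK]|^2=O(t)$, and
\[
\ee\ge t\sum_j\Var(R_jK)=t-O(t^2).
\]
Finally, \eqref{m3} gives $\eav\ge\gamma t-O(t^2)$.\qquad$\blacksquare$

\section{Entropy defect loss and quantum disturbance are comparable for rigid ensembles}\label{aE}

Let $\hat Q$ be the direct sum of the supports of the signals, and define the channel
\[
\N(\cdot):=\bigoplus_xV_x(\cdot)V_x^\dagger,\qquad V_x:=\sqrt{p_x}\,\rho_x^{1/2}\rho^{-1/2},
\]
from $Q$ to $\hat Q$. For pure signals, the following identity is Lemma~1 of Ref.~\cite{BH}.

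\begin{lemma}\label{ident}
Given $\M$, let $\omega:=\sum_{k,l}Y_k^\dagger Y_l\otimes|k\rangle\langle l|$ on $Q\otimes E$, with $Y_k=M_k\rho^{1/2}$. Then $\omega$ is a state with marginal $\rho$, and
\[
\delta=I(Q:E),\qquad\dchi=I(Q:E)-I(\hat Q:E),
\]
where $I(\hat Q:E)$ is evaluated on $(\N\otimes\id)(\omega)$. Every state of $QE$ with marginal $\rho$ arises in this way.\qquad$\square$
\end{lemma}
{\bf Proof.} With $\mathbf Y:=\sum_lY_l\otimes\langle l|$ we have $\omega=\mathbf Y^\dagger\mathbf Y$ and $\tau=\mathbf Y\mathbf Y^\dagger$, so $S(\omega)=S(\tau)$. The marginal $\omega_E$ is the Gram matrix of the $Y_k$, so it has the same entropy as $(\id\otimes\M)(\Psi)$. This gives the formula for $\delta$.

The $x$th block of $(\N\otimes\id)(\omega)$ is $p_x$ times the state built in the same way from $\rho_x$. Hence $I(\hat Q:E)=S(\omega_E)+\sum_xp_x[S(\rho_x)-S(\tau_x)]$, which gives the formula for $\dchi$. Conversely, given $\omega$, take $M_l=\omega^{1/2}(\rho^{-1/2}\otimes|l\rangle)$.\qquad$\blacksquare$

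\medskip
Fix a state $\omega$ with marginal $\rho$, and restrict $E$ to the support of $\omega_E$. Put
\[
\sigma:=\rho\otimes\omega_E,\qquad X:=\omega-\sigma,\qquad\omega_t:=\sigma+tX\quad(0\le t\le1).
\]
For $s>0$ define $G_t(a):=\omega_ta+s\,a\,\omega_t$ and $q_t(a):=\langle a,G_t(a)\rangle$. For $t<1$ the map $G_t$ is positive definite, and we set
\[
j_s(t):=\langle X,G_t^{-1}(X)\rangle,\qquad J(t):=\int_0^\infty\frac{j_s(t)}{1+s}\,ds .
\]
Since $\int_0^\infty[(1+s)(y+sz)]^{-1}ds=(\ln y-\ln z)/(y-z)$, the function $J$ is the second derivative of $D(\omega_t\|\sigma)$. Taylor's formula gives
\begin{equation}\label{taylor}
I(Q:E)=\int_0^1(1-t)J(t)\,dt .
\end{equation}
This representation is standard in the study of contraction coefficients~\cite{LR,GR}. A hat will denote the same objects built from the images under $\N\otimes\id$. Formula~\eqref{taylor} holds for them too.

For fixed $s$ and $0<t<1$, let $a:=G_t^{-1}(X)$, and decompose it as
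\[
a=u+v,\qquad v:=\one\otimes\Tr_Q[(\rho\otimes\one)a].
\]
Then $\Tr_Q[\sigma u]=\Tr_Q[u\sigma]=0$, so $\langle v,G_0(u)\rangle=0$.

\begin{lemma}\label{loss}
We have $j_s(t)-\hat\jmath_s(t)\ge\gamma(1-t)\,q_0(u)$.\qquad$\square$
\end{lemma}
{\bf Proof.} Let $b:=\hat G_t^{-1}(\hat X)$, which is block diagonal with blocks $b_x$. We write $V_x$ for $V_x\otimes\one$. Using $\sum_xV_x^\dagger V_x=\one$ and $G_t(a)=X$, expansion of the squares gives
\begin{multline}\label{squares}
\sum_x\Big(\|(V_xa^\dagger-b_x^\dagger V_x)\omega_t^{1/2}\|_2^2+s\|(V_xa-b_xV_x)\omega_t^{1/2}\|_2^2\Big)\\
=q_t(a)+\hat q_t(b)-2\operatorname{Re}\langle b,\hat X\rangle=j_s(t)-\hat\jmath_s(t).
\end{multline}
Let $e_l$ be the eigenvalues of $\omega_E$, and let $a_{kl}$ and $b_{x,kl}$ be the blocks of $a$ and $b_x$ in its eigenbasis. As $\omega_t\ge(1-t)\sigma$,
\[
\sum_x\|(V_xa-b_xV_x)\omega_t^{1/2}\|_2^2\ge(1-t)\sum_{k,l}e_l\sum_x\|(V_xa_{kl}-b_{x,kl}V_x)\rho^{1/2}\|_2^2 .
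\]
Multiply the operator in the last norm on the right by $\one-\Pi_x$. This does not increase the norm, and it removes $b_{x,kl}$ because $V_x\rho^{1/2}=\sqrt{p_x}\rho_x^{1/2}$. With $K:=\rho^{1/2}a_{kl}^\dagger\rho^{-1/2}$, the inner sum is therefore at least
\[
\sum_xp_x\|(\one-\Pi_x)K\rho_x^{1/2}\|_2^2\ge\gamma\Var(K)=\gamma\Var(a_{kl})=\gamma\|u_{kl}\rho^{1/2}\|_2^2 .
\]
So the second terms in~\eqref{squares} add up to at least $\gamma(1-t)s\|u\sigma^{1/2}\|_2^2$. The same argument for $a^\dagger$ shows that the first terms add up to at least $\gamma(1-t)\|\sigma^{1/2}u\|_2^2$.\qquad$\blacksquare$

\begin{lemma}\label{ode}
We have $(1-t)\,q_0(u)\ge\frac d{dt}\big[t(1-t)j_s(t)\big]$.\qquad$\square$
\end{lemma}
{\bf Proof.} Write $j=j_s(t)$. From $j=(1-t)q_0(a)+tq_1(a)$ and $j'=q_0(a)-q_1(a)$ we obtain
\begin{equation}\label{tj}
(tj)'=q_0(a)=q_0(u)+q_0(v).
\end{equation}
The states $\omega$ and $\sigma$ have the same marginal on $E$. Hence $q_1(v)=q_0(v)$ and $\langle v,G_t(a)\rangle=\langle v,X\rangle=0$. The last equation reads $(1-t)q_0(v)=-t\langle v,G_1(a)\rangle$, and the Cauchy-Schwarz inequality yields $(1-t)^2q_0(v)\le t^2q_1(a)$. Thus
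\[
j\ge(1-t)q_0(v)+\frac{(1-t)^2}t\,q_0(v)=\frac{1-t}t\,q_0(v).
\]
Inserting this in~\eqref{tj} gives $(1-t)q_0(u)\ge(1-t)(tj)'-tj$, which is the claim.\qquad$\blacksquare$

\begin{prop}\label{p2}
Let $r:=\Tr[\rho^{-1}]$. For every state of $QE$ with marginal $\rho$,
\[
I(Q:E)-I(\hat Q:E)\ \ge\ \gamma\int_0^1t(1-t)J(t)\,dt\ \ge\ \frac\gamma{5\ln r}\,I(Q:E).\qquad\square
\]
\end{prop}
{\bf Proof.} By Lemmas~\ref{loss} and~\ref{ode} and an integration by parts,
\[
\int_0^1(1-t)[j_s(t)-\hat\jmath_s(t)]\,dt\ge\gamma\int_0^1t(1-t)j_s(t)\,dt .
\]
The boundary term at $t=1$ vanishes because $j_s(t)\le j_s(0)/(1-t)$. Both integrands are nonnegative. Integrating against $ds/(1+s)$ and using~\eqref{taylor} gives the first inequality.

For the second, note that $\Psi\le r\,\rho\otimes\rho$, since $\langle\Psi|(\rho\otimes\rho)^{-1}|\Psi\rangle=r$. The state $\omega$ is obtained from $\Psi$ by a channel on the purifying system, so $\omega\le r\sigma$. The operator $\omega_t/(1+(r-1)t)$ is a convex combination of $\sigma$ and $\omega/r$ in which the weight of $\omega/r$ increases with $t$. It is therefore nonincreasing, and $\phi(t):=(1+(r-1)t)J(t)$ is nondecreasing.

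Let $d\nu:=(1-t)\,dt/(1+(r-1)t)$ on $[0,1]$, with total mass $n$. Chebyshev's integral inequality for the nondecreasing functions $t$ and $\phi$ gives
\[
\int_0^1t(1-t)J(t)\,dt=\int t\phi\,d\nu\ge\frac1n\int t\,d\nu\int\phi\,d\nu=\frac{1/2-n}{(r-1)\,n}\,I(Q:E).
\]
Here $(r-1)n\le\ln r$. Also $n$ decreases with $r$, and $r\ge d^2\ge4$, so $n\le(4\ln4-3)/9<0.3$. The last coefficient is thus at least $1/(5\ln r)$.\qquad$\blacksquare$

\end{document}
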